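\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\F{\mathbb F}
\def\cC{\mathcal C}
\def\cZ{\mathcal Z}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Kirwan surjectivity for ${\rm SU}(p,q)$-Higgs bundles]{Kirwan surjectivity for ${\rm SU}(p,q)$-Higgs bundles and a refined Milnor--Wood inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the moduli space of ${\rm U}(p,q)$-Higgs bundles with fixed determinant on a compact Riemann surface, the degree being coprime to $n=p+q$. The $n$-torsion points of the Jacobian act on it. For all $p$ and $q$, and for every value of the Toledo invariant, we find the characters of this group that occur in the cohomology. The answer is an inequality of Milnor--Wood type which depends on the order of the character. It determines exactly which of these spaces satisfy Kirwan surjectivity, extending results of Hitchin, Gothen and Wentworth--Wilkin from $n\leq 3$ to all ranks.
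\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a compact Riemann surface of genus $g\geq 2$ with canonical bundle $K$. A Higgs bundle on $C$ is a holomorphic vector bundle $E$ together with a map $\Phi:E\to E\otimes K$. If the rank $n$ and the degree $d$ are coprime, as we always assume, the stable Higgs bundles form a smooth variety $\mathcal H$. It carries the involution
\begin{equation}\label{eq:inv}
(E,\Phi)\longmapsto (E,-\Phi).
\end{equation}

A fixed point of \eqref{eq:inv} with $\Phi\neq0$ is a ${\rm U}(p,q)$-Higgs bundle. This means that $E=V\oplus W$, where $V$ and $W$ have ranks $p,q\geq1$ and are interchanged by $\Phi$. Let $M$ be the moduli space of those with $\deg V=a$ and $\deg W=b$. It parametrizes representations in ${\rm U}(p,q)$ of a central extension of $\pi_1(C)$. Bradlow, Garc\'ia-Prada and Gothen \cite{BGG} showed that $M$ is smooth and connected, and that it is nonempty exactly when the Toledo invariant $\tau=2(qa-pb)/n$ satisfies the Milnor--Wood inequality
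\begin{equation}\label{eq:MW}
|\tau|\leq (g-1)\big(n-|p-q|\big).
\end{equation}
We assume \eqref{eq:MW} from now on. A fiber $\check M$ of $\det:M\to\Pic^d(C)$ is the corresponding moduli space for ${\rm SU}(p,q)$. The group $\Gamma$ of $n$-torsion points of $\Pic^0(C)$ acts on $\check M$ by tensor product.

One says that \emph{Kirwan surjectivity} holds for such a space if its rational cohomology ring is generated by the K\"unneth components of the universal Chern classes. For the compact group ${\rm SU}(n)$ it holds by a theorem of Atiyah and Bott \cite{AB}, and $\Gamma$ acts trivially on the cohomology by a theorem of Harder and Narasimhan \cite{HN}. Hitchin's computation \cite{Hi} shows that both statements fail for ${\rm SU}(1,1)$. For ${\rm SU}(2,1)$, Gothen \cite{Go} found the Betti numbers and observed that the action can be nontrivial. Wentworth and Wilkin \cite{WW} then proved that, for this group, Kirwan surjectivity is equivalent to $|\tau|>\frac43(g-1)$.

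In higher rank, Markman \cite{Ma} proved Kirwan surjectivity for $\mathcal H$, and Mozgovoy and Schiffmann \cite{MS} gave a recursion for the number of points of $M$ over a finite field. The action of $\Gamma$ on the cohomology of the whole ${\rm SL}(n,\C)$ moduli space is described by topological mirror symmetry \cite{HT,GWZ}. These results do not say which of the spaces $\check M$ have classes that are moved by $\Gamma$, and to our knowledge this question has been open for $n>3$. We answer it as follows (see Sections~\ref{sec:van} and~\ref{sec:back}).

\begin{theorem}\label{thm:main}
A character of $\Gamma$ of order $r>1$ occurs in $H^*(\check M,\C)$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $r$ is even and $p=q$;
\item[(ii)] $r$ is odd and
\begin{equation}\label{eq:main}
r\,|p-q|\leq n,\qquad |\tau|\leq (g-1)\Big(n-\frac{r^2+1}{2r}\,|p-q|\Big).
\end{equation}
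\end{enumerate}
\end{theorem}

In Section~\ref{sec:spaces} we adapt Markman's argument to show that the universal classes generate the $\Gamma$-invariant cohomology. Since \eqref{eq:main} becomes more restrictive as $r$ grows, we obtain the following result.

\begin{theorem}\label{thm:kirwan}
The following are equivalent:
\begin{enumerate}
\item[(i)] Kirwan surjectivity holds for $\check M$;
\item[(ii)] $\Gamma$ acts trivially on $H^*(\check M,\Q)$;
\item[(iii)] $p\neq q$, and either $n$ is a power of $2$ or \eqref{eq:main} fails for the least odd prime $r$ dividing $n$.
\end{enumerate}
\end{theorem}

\begin{rem}\mbox{}
\begin{itemize}
\item For $r=1$ the bound in \eqref{eq:main} is \eqref{eq:MW}. For $(p,q,r)=(2,1,3)$ it is the bound $\frac43(g-1)$ of \cite{WW}.
\item Wentworth and Wilkin also treat the singular spaces with $n=3$ and $3\mid d$, using equivariant cohomology. We make no claim about non-coprime degrees.
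\end{itemize}
\end{rem}

The circle action on $M$ reduces Theorem~\ref{thm:main} to a weighted count of holomorphic chains over finite fields. We study this count by varying the stability condition, as Garc\'ia-Prada, Heinloth and Schmitt did for the motives of chains \cite{GHS,GH}. The variation that detects $\tau$ leaves the range in which their method applies. We therefore reverse every second arrow of the chain, using a truncation and a Serre duality argument modelled on \cite{MS}. For the resulting \emph{zigzags}, \eqref{eq:main} holds at large values of the parameter and is preserved at every wall. To see that the bound is sharp, we express certain counts of chains as sums of counts of parabolic triples in which no cancellation occurs. Section~\ref{sec:ex} describes some cases of small rank.

\section{Spaces of ${\rm U}(p,q)$-Higgs bundles}\label{sec:spaces}

Put $\ell=2g-2$. Tensor product gives $M=(\check M\times\Pic^0(C))/\Gamma$, and $\Gamma$ acts trivially on $H^*(\Pic^0(C))$. Let $\kappa$ be a character of $\Gamma$ of order $r$. It follows that
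\begin{equation}\label{eq:iso}
H^*(M,L)\cong H^*(\check M,\C)_\kappa\otimes H^*(\Pic^0(C),\C),
\end{equation}
where $L$ is the pullback by $\det$ of a rank one local system of order $r$ on $\Pic^d(C)$.

\subsection{The circle action}

The action $(E,\Phi)\mapsto(E,\lambda\Phi)$ of $\C^*$ preserves $M$. Its fixed-point set is projective, and every orbit has a limit as $\lambda\to0$. The fixed points are the stable \emph{chains}
$$
E=\bigoplus_{i=0}^{2n}E_i,\qquad \varphi_i:E_{i-1}\longrightarrow E_i\otimes K,
$$
where $V$ is the sum of the even terms and $W$ that of the odd ones (see \cite{BGG,GHS}). Terms are allowed to vanish, and the numbering is unique up to an even shift.

The \emph{class} $\gamma=(n_i,d_i)$ of a chain records the ranks and degrees of the $E_i$. We write
\begin{gather*}
|\gamma|=\sum n_i,\qquad \mu(\gamma)=\frac1{|\gamma|}\sum d_i,\qquad s(\gamma)=\sum(-1)^in_i,\\
\tau(\gamma)=\sum(-1)^id_i-s(\gamma)\mu(\gamma),\qquad l_i(\gamma)=d_i+\ell n_i-d_{i-1}.
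\end{gather*}
We say that $\gamma$ has \emph{type} $(p,q,a,b)$ if these are the ranks and degrees of its even and odd parts. In that case $s(\gamma)=p-q$ and $\tau(\gamma)=\tau$. Let $Y(\gamma)$ be the smooth projective moduli space of stable chains of such a class.

By \cite{BB}, the variety $M$ is filtered by affine bundles over the $Y(\gamma)$, and $\det$ is constant on their fibers. The long exact sequences in compactly supported cohomology split because of weights. Hence $H^*(M)$ is pure, and by \eqref{eq:iso}, \emph{$\kappa$ occurs in $H^*(\check M,\C)$ if and only if $H^*(Y(\gamma),L)\neq0$ for some $\gamma$ of type $(p,q,a,b)$.}

For given $\gamma$, spread out $C$, $Y(\gamma)$ and $L$, and specialize to a finite field $\F$ of good reduction. After enlarging $\F$, the trace function of $L$ is, up to a constant, $\xi(\det E)$. Here $\xi$ is a character of the Picard group of the curve over $\F$, such that $\xi^r=1$ and the restriction of $\xi$ to $\Pic^0$ has order $r$. Over an extension of $\F$ we compose $\xi$ with the norm, which preserves these properties. We may therefore assume that $\xi(K)=1$ and that the curve has at least $r\ell$ rational points.

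The \emph{mass} of a set of isomorphism classes of objects $T$ is $\sum1/|\Aut T|$. Its \emph{twisted mass} is $\sum\xi(T)/|\Aut T|$, where $\xi(T)=\xi(\det E)$. The trace formula and the purity of $H^*(Y(\gamma),L)$ give the following criterion.

\begin{proposition}\label{prop:crit}
We have $H^*(Y(\gamma),L)\neq0$ if and only if the twisted mass of the stable chains of class $\gamma$ is nonzero over some finite extension of $\F$.
\end{proposition}

\subsection{Universal classes}

There are universal bundles $\mathcal V$ and $\mathcal W$ on $C\times M$. Twist them formally by a rational multiple of a line bundle on $M$, so that $c_1(\mathcal V\oplus\mathcal W)$ vanishes on $\{{\rm pt}\}\times M$. The K\"unneth components of the resulting Chern classes are the \emph{universal classes}.

\begin{proposition}\label{prop:taut}
The universal classes generate $H^*(M,\Q)$, and their restrictions generate $H^*(\check M,\Q)^\Gamma$.
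\end{proposition}

\begin{proof}
We use the diagonal method of \cite{Be,Ma}. Let $\pi:S\to C$ be the projective completion of the total space of $K$. Let $D$ be its divisor at infinity, $f$ the class of a fiber, and $\iota$ the involution $-1$. Higgs bundles are pure one-dimensional sheaves on $S$ with support disjoint from $D$, and ${\rm U}(p,q)$-Higgs bundles are $\iota$-equivariant sheaves of this kind.

Polarize $S$ by $D+kf$, with $k$ large and coprime to $d+n(1-g)$. Our sheaves then have coprime degree $kn$ and Euler characteristic $d+n(1-g)$. So $\mathcal H$ is open in a fine projective moduli space of stable sheaves \cite[Section 4.6]{HL}. Let $Z$ be a resolution of the closure of $M$ which is an isomorphism over $M$, and let $\mathcal G$ be the universal sheaf on $Z\times S$. The fiberwise homomorphisms $\mathcal G\to\iota^*\mathcal G$ form a line bundle on $Z$ with trivialized square. The equivariant structure is a section of it over $M$ with square $1$, so it extends to $Z$.

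Take $F\in M$ and $G\in Z$. By stability, $\Hom(F,G)$ and $\Hom(G,F)$ vanish unless $G=F$. Near the support of $F$, the bundle $K_S$ is trivialized by the symplectic form, on which $\iota$ acts by $-1$. Serre duality then gives $\Ext^2(F,G)^\iota=0$. Thus the invariant part of the relative Ext complex on $M\times Z$ is a map of vector bundles $A_0\to A_1$, where $A_1-A_0$ has rank $m-1$ and $m=\dim M$. This map fails to be injective exactly on the graph of $M\subset Z$. By the Porteous formula, $c_m(A_1-A_0)$ is a positive multiple of the class of the graph.

The universal sheaf on $M\times S$ is the cokernel of an equivariant injection $\pi^*(\mathcal E\otimes K^{-1})(-D)\to\pi^*\mathcal E$, where $\mathcal E=\mathcal V\oplus\mathcal W$. Also, $c_m$ of a class of rank $m-1$ is unchanged by twisting. Hence Grothendieck--Riemann--Roch writes the class of the graph as $\sum y_i\otimes z_i$, with the $y_i$ polynomials in the universal classes. So the $y_i$ span the image of $H^*(Z,\Q)\to H^*(M,\Q)$. This map is onto because $H^*(M)$ is pure. The second statement follows from \eqref{eq:iso} for trivial $\kappa$.
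\end{proof}

Theorem~\ref{thm:kirwan} is now a consequence of Theorem~\ref{thm:main}.

\section{Chains, zigzags and parabolic triples}\label{sec:cat}

Until Section~\ref{sec:ex}, the curve $C$ is defined over a finite field with $v$ elements, and $\xi$ and $r>1$ are as above. Fix distinct rational points $x_{j,e}$, for $0<j<r$ and $1\leq e\leq\ell$. We work with three categories.
\begin{itemize}
\item The category $\cC$ of chains.
\item The category $\cZ$ of \emph{zigzags}. These are bundles $E_0,\dots,E_{2n}$ with maps $\varphi_i:E_{i-1}\to E_i\otimes K$ for $i$ odd and $\theta_i:E_i\to E_{i-1}$ for $i$ even. The maps add up to $\varphi:V\to W\otimes K$ and $\theta:V\to W$. Classes and $\xi(T)$ are defined as for chains.
\item The category $\cP$ of \emph{parabolic triples}. These are maps of bundles $\psi:F_0\to F_1\otimes K$, together with a subspace of codimension $k_{j,e}$ in the fiber of $F_0$ at each $x_{j,e}$. Morphisms preserve the subspaces. Here we put $\xi(T)=1$.
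\end{itemize}

The class $\delta$ of a parabolic triple consists of the ranks $m_0,m_1$ and the degrees of $F_0,F_1$, and the numbers $k_{j,e}$. We attach to it the chain class $\bar\delta$, supported on the vertices $0,\dots,2r-1$, given by
\begin{equation}\label{eq:bar}
\begin{aligned}
n_0=\dots=n_{r-1}&=m_0,& d_{r-1}&=\deg F_0,& l_j&=\textstyle\sum_e k_{j,e}\quad(0<j<r),\\
n_r=\dots=n_{2r-1}&=m_1,& d_r&=\deg F_1,& l_j&=0\quad(r<j<2r).
\end{aligned}
\end{equation}
All numerical invariants of $\delta$, including its rank $|\delta|$, mean those of $\bar\delta$. Only objects of rank at most $n$ will be needed.

Choose weights $c_0,\dots,c_{2n}$ as follows. For $\cZ$ put $c_i=(-1)^i$. For $\cC$ and $\cP$ take one strictly decreasing sequence whose averages over distinct intervals of vertices are distinct. For $\alpha\geq0$ put
$$
\sigma(\gamma)=\frac1{|\gamma|}\sum c_in_i,\qquad \mu_\alpha=\mu+\alpha\sigma,\qquad \tau_c(\gamma)=\sum\big(c_i-\sigma(\gamma)\big)d_i .
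$$
Thus $\tau_c=\tau$ for the alternating weights. For any weights, if $\gamma=\sum\gamma_i$, then
\begin{equation}\label{eq:add}
\tau_c(\gamma)=\sum\tau_c(\gamma_i)+\sum|\gamma_i|\big(\sigma(\gamma_i)-\sigma(\gamma)\big)\big(\mu(\gamma_i)-\mu(\gamma)\big).
\end{equation}

Every object $T$ has a Harder--Narasimhan filtration for $\mu_\alpha$. Let $\nu_-(T)$ and $\nu_+(T)$ be its least and greatest slopes, and let $\mu_{\min}(T)$ be the least Harder--Narasimhan slope of the underlying bundle. A gap larger than $\ell$ between consecutive slopes of that bundle defines a subobject. Hence $\nu_--\mu_{\min}$ is bounded, uniformly for $\alpha$ in a bounded set. In particular, there are only finitely many objects of a given class with $\nu_-$ above a given number.

In each category, $\Ext^*(T'',T')$ is the hypercohomology of a complex of two bundles (see \cite{GK}). Its first term consists of the maps at the vertices, which in $\cP$ must preserve the subspaces, and its second term consists of the maps along the arrows. We denote its Euler characteristic by $\chi(T'',T')$.

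\begin{lemma}\label{lem:gap}
Put $G=0$ for $\cC$ and $\cP$, and $G=2\ell$ for $\cZ$. If $\nu_-(T')-\nu_+(T'')>G$, then $\Ext^2(T'',T')=0$. In $\cP$ with $\alpha>0$, it is enough that $\nu_-(T')\geq\nu_+(T'')$.
\end{lemma}

\begin{proof}
We describe the dual of $\Ext^2(T'',T')$ by Serre duality.

In $\cC$, an element of the dual is a family of maps $E_i'\to E''_{i-1}$ commuting with the arrows. Its image is a quotient of $T'$, and becomes a subobject of $T''$ when moved one vertex to the left. This move does not decrease $\mu_\alpha$, so the image is zero.

In $\cP$, it is a map $f:F_1'\to F_0''$ with $f\psi'=0$ and $\psi''f=0$. Suppose that its image $I$ is nonzero, and let $\bar I$ be the saturation. Then $(0,I)$ is a quotient of $T'$ and $(\bar I,0)$ is a subobject of $T''$. Since $l_j\leq\ell m_0$ for $0<j<r$ in \eqref{eq:bar}, we have $\mu(0,I)\leq\mu(I)\leq\mu(\bar I,0)$. Also $\sigma(0,I)<\sigma(\bar I,0)$. This contradicts either hypothesis.

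In $\cZ$, it is a pair of homogeneous maps $f_1:W'\to V''$ and $f_2:W'\to V''\otimes K$ such that
$$
f_1\varphi'+f_2\theta'=0,\qquad \varphi''f_1+\theta''f_2=0 .
$$
By these relations, the pairs
$$
(f_1\theta',\theta''f_1),\qquad (f_1\varphi',\varphi''f_1),\qquad (f_2\varphi',\varphi''f_2)
$$
commute with $\varphi$ and $\theta$. They are therefore morphisms from $T'$ to $T''$, $T''\otimes K$ and $T''\otimes K^2$, up to even shifts of the vertices. Even shifts preserve $\mu_\alpha$, so all three vanish. Hence $f_1$ and $f_2$ are killed by the arrows on both sides. If a component of one of them has nonzero image $I$, then $I$ is a quotient of $T'$ at an odd vertex, while $I$ or $I\otimes K^{-1}$ is a subobject of $T''$ at an even vertex. This gives $\nu_-(T')-\nu_+(T'')\leq\ell-2\alpha$, a contradiction.
\end{proof}

\subsection{Balanced objects}

The generic fiber of an object is a representation of a quiver of type $A$, so it is a direct sum of interval representations. In $\cP$ we label the three indecomposables by the intervals
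\begin{equation}\label{eq:three}
[0,r-1],\qquad [r,2r-1],\qquad [0,2r-1].
\end{equation}
Every interval representation is $\sigma$-semistable. In $\cC$ and $\cP$ this holds because the weights decrease. In $\cZ$ it holds because an end of a subinterval closed under the arrows is either an odd vertex or an end of the whole interval.

Call an object \emph{balanced} if its generic fiber is $\sigma$-semistable, that is, if all its intervals have the same $\sigma$. Every object has a unique filtration with balanced quotients of strictly decreasing $\sigma$. A \emph{block} of length $h$ is an object whose generic fiber consists of $m$ copies of one interval with $h$ vertices. Its arrows within that interval are injective with torsion cokernels. Finally, call a class \emph{special} if it is a zigzag class with $s=0$.

\begin{lemma}\label{lem:bal}
\mbox{}
\begin{enumerate}
\item[(i)] A balanced object of non-special class has a unique filtration by blocks on distinct intervals, ordered by position. The group $\Ext^2$ vanishes between two such objects with the same $\sigma$.
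\item[(ii)] The function $\tau_c$ is bounded above on balanced objects. For a balanced zigzag of class $\gamma$ with $s=0$ we have $\tau\leq\ell|\gamma|/2$. If $s\neq0$, then its blocks have odd length $h=|\gamma|/|s|$, and
$$
\tau\leq\ell\,|s|\,\frac{h^2-1}{4h}.
$$
\item[(iii)] Let $\gamma$ be non-special. The blocks of the balanced objects of class $\gamma$ lie in finitely many classes, and these objects have finite mass. In $\cC$ and $\cZ$, their twisted mass $B(\gamma)$ vanishes unless $r$ divides the length of the blocks.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) In $\cC$ and $\cP$ there is at most one interval with a given $\sigma$. In $\cZ$, the intervals with a given $\sigma\neq0$ have odd length $1/|\sigma|$ and linearly independent rank vectors. In both cases a semistable generic fiber of slope $\sigma$ is determined by its rank vector. So every extension between such fibers splits. Their isotypic decomposition gives the filtration. The complex computing $\Ext^*$ has torsion cokernel, so $\Ext^2=0$.

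(ii) Number the vertices of a block from $0$ to $h-1$. Then
$$
\tau_c=\sum_{0<j<h}w_j(d_{j-1}-d_j),\qquad w_j=\sum_{i<j}(c_i-\sigma).
$$
The difference $d_{j-1}-d_j$ is $m\ell$ minus the colength for an arrow $\varphi$, and is the colength for an arrow $\theta$. In $\cP$ we read the colengths as the numbers $l_j\geq0$.

In $\cC$ and $\cP$ all the $w_j$ are positive. In $\cZ$ with $h$ odd, we have $w_j=\pm(1-j/h)$ for $j$ odd and $w_j=\mp j/h$ for $j$ even, where $\pm$ is the sign of $\sigma$. So $w_j$ is positive at the arrows $\varphi$ and negative at the arrows $\theta$, and the positive ones add up to $(h^2-1)/4h$. In all these cases $\tau_c$ is a constant minus a positive combination of the colengths. For zigzags the constant is $m\ell(h^2-1)/4h$. By \eqref{eq:add}, $\tau_c$ is additive on classes with the same $\sigma$. This proves (ii) for non-special classes.

In the special case, either $\varphi$ or $\theta$ is invertible on each interval. So $\det(x\varphi+y\theta)$ is a nonzero polynomial in $x,y$. Its coefficients are sections of $\det V^*\otimes\det W\otimes K^i$ with $i\leq|\gamma|/2$, and the bound follows.

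(iii) By the proof of (ii), the colengths in the blocks are bounded in terms of $\gamma$. Once they are chosen, linear independence determines the ranks and degrees of the blocks. Since $\Ext^2$ vanishes, the mass and the twisted mass are finite sums of products of those of blocks, multiplied by powers of $v$. It remains to treat one block.

In $\cC$ and $\cZ$, a block is obtained from one of its bundles $F$ by successive modifications of prescribed colengths. Count the subsheaves, or the locally free oversheaves, of colength $l$ of a bundle of rank $m$, weighting each by the value of a character $\eta$ on the determinant of the torsion quotient. The result does not depend on the bundle. It is the coefficient of $z^l$ in
\begin{equation}\label{eq:hecke}
\prod_{i=0}^{m-1}L(\eta,v^iz),
\end{equation}
where $L(\eta,z)$ is the $L$-function of $C$. This follows from the count of sublattices at each closed point (cf.\ \cite{BGL}). So the twisted mass of the blocks is a multiple of $\sum_F\xi(\det F)^h/|\Aut F|$, where $F$ has fixed rank and degree. By Siegel's formula \cite{HN}, the mass of the bundles with given determinant is finite and independent of the determinant. The sum therefore converges absolutely, and it vanishes unless $r\mid h$. Finiteness in $\cP$ follows in the same way.
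\end{proof}

For non-special $\gamma$, let $\Omega_\infty(\gamma)$ be the twisted mass of the balanced objects of class $\gamma$ which have no subobject with the same $\sigma$ and larger $\mu$.

\section{Wall-crossing}\label{sec:wall}

We use the formalism of \cite{R,J}. For each of the three categories, consider the algebra of formal sums $A=\sum_{|\gamma|\leq n}A_\gamma x^\gamma$ such that all degrees are bounded below on the support of $A$. The product is
$$
x^{\gamma'}x^{\gamma''}=v^{-\chi(\gamma'',\gamma')}x^{\gamma'+\gamma''},
$$
and terms of rank greater than $n$ are discarded. Put $[T]=\xi(T)x^\gamma/|\Aut T|$ for an object of class $\gamma$, and $[\cT]=\sum_{T\in\cT}[T]$ for a family $\cT$.

If $\Ext^2(T'',T')=0$, then the extensions with subobject $T'$ and quotient $T''$ are counted by $[T'][T'']$, because $|\Ext^1|/|\Hom|=v^{-\chi}$. For instance, Harder--Narasimhan filtrations among balanced objects give the absolutely convergent expansion
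\begin{equation}\label{eq:inf}
B(\gamma)x^\gamma=\sum\Omega_\infty(\gamma_1)x^{\gamma_1}\cdots\Omega_\infty(\gamma_u)x^{\gamma_u}
\end{equation}
for non-special $\gamma$. The sum is over the decompositions of $\gamma$ with constant $\sigma$ and strictly decreasing $\mu$. It determines $\Omega_\infty$ from $B$ by induction on the rank.

If $A$ has constant term $1$, define numbers $\omega_\alpha(A,\gamma)$ recursively by
\begin{equation}\label{eq:fact}
A_\gamma x^\gamma=\sum\omega_\alpha(A,\gamma_1)x^{\gamma_1}\cdots\omega_\alpha(A,\gamma_u)x^{\gamma_u},
\end{equation}
summed over the decompositions of $\gamma$ with strictly decreasing $\mu_\alpha$. This is the unique factorization of $A$ into an ordered product of series of constant slope. Consequently $\omega_\alpha(A,\gamma)$ does not change if $A$ is multiplied on the right by $1$ plus terms of slope less than $\mu_\alpha(\gamma)$.

Let $[>\nu]$ be the series of the objects with $\nu_->\nu$. Since $G>0$ for zigzags, its factors need not count semistable objects. The next lemma shows that they are nevertheless independent of the truncation.

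\begin{lemma}\label{lem:trunc}
There is a constant $R$, independent of $\alpha$ and $\nu$, with the following property. Let $\cT$ be a family closed under quotients and extensions, on which $\nu_-$ is bounded below, and which contains all objects with $\nu_->\nu$. Then
$$
\omega_\alpha([\cT],\gamma)=\omega_\alpha([>\nu],\gamma)\qquad\text{whenever }\mu_\alpha(\gamma)>\nu+R .
$$
\end{lemma}

\begin{proof}
We show by induction on $k$ that, up to rank $k$, we have $[\cT]=[>\nu]\,A$, where $A-1$ has only terms of slope at most $\nu+knG$. Then $R=n^2G$ will do. The case $k=0$ is trivial.

Let $\nu_1<\dots<\nu_u$ be the Harder--Narasimhan slopes of an object $T$, and put $\nu_0=-\infty$ and $\nu_{u+1}=+\infty$. Let $j\geq0$ be minimal with $\nu_{j+1}>\max(\nu,\nu_j+G)$, and let $T''$ be the quotient of $T$ with slopes $\nu_1,\dots,\nu_j$. Call the nonzero objects $T''$ obtained in this way \emph{low}. They satisfy
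$$
\nu(T''):=\max\big(\nu,\nu_+(T'')+G\big)\leq\nu+nG .
$$
The objects leading to a given low $T''$ are exactly the extensions of $T''$ by objects with $\nu_->\nu(T'')$. Such an extension lies in $\cT$ if and only if $T''$ does. By Lemma~\ref{lem:gap},
$$
[\cT]=[>\nu]+\sum_{T''\in\cT\text{ low}}[>\nu(T'')]\,[T''].
$$
Apply the induction hypothesis to the family $\{\nu_->\nu\}$ and the number $\nu(T'')$. Up to rank $k-1$ it gives $[>\nu(T'')]=[>\nu]A_{T''}^{-1}$, where the nonconstant terms of $A_{T''}$, and hence of its inverse, have slope at most $\nu+knG$. Take $A=1+\sum A_{T''}^{-1}[T'']$.
\end{proof}

Following \cite{MS}, let $\cT_N$ be the family of objects with $\mu_{\min}\geq N$. It does not depend on $\alpha$. By Lemma~\ref{lem:trunc}, the number
$$
\Omega_\alpha(\gamma)=\omega_\alpha([\cT_N],\gamma),\qquad N\ll0,
$$
is well defined, and it equals $\omega_\alpha([>\nu],\gamma)$ for every $\nu<\mu_\alpha(\gamma)-R$. A single $N$ serves for all $\alpha$ in a bounded set and all classes whose slope is above a given bound. In $\cC$ and $\cP$, where $G=0$, the number $\Omega_\alpha(\gamma)$ is the twisted mass of the $\mu_\alpha$-semistable objects of class $\gamma$. A superscript will indicate the category.

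Fix $\gamma$ and $\alpha_0\geq0$. For fixed $N$, only finitely many classes enter the recursion \eqref{eq:fact} for $\gamma$, and strict inequalities between their slopes persist near $\alpha_0$. Hence, for all $\alpha\geq0$ close to $\alpha_0$,
\begin{equation}\label{eq:wall}
\Omega_{\alpha_0}(\gamma)x^\gamma=\sum\Omega_\alpha(\gamma_1)x^{\gamma_1}\cdots\Omega_\alpha(\gamma_u)x^{\gamma_u}.
\end{equation}
This is a finite sum over the decompositions of $\gamma$ with constant $\mu_{\alpha_0}$ and strictly decreasing $\mu_\alpha$.

We now describe the two ends of the parameter range.

\begin{proposition}\label{prop:dual}
The numbers $\Omega^{\cC}_0(\gamma)$ and $\Omega^{\cZ}_0(\gamma)$ agree up to a power of $v$.
\end{proposition}

\begin{proof}
Put $Q(\gamma,\gamma')=\sum_{i\text{ even}}\chi(E_i,E'_{i-1})$. Serre duality gives
$$
\dim\Hom(E_{i-1},E_i\otimes K)=\dim\Hom(E_i,E_{i-1})-\chi(E_i,E_{i-1})
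$$
and
$$
\chi^{\cC}(\gamma,\gamma')-\chi^{\cZ}(\gamma,\gamma')=Q(\gamma,\gamma')+Q(\gamma',\gamma).
$$
By the second identity, $x^\gamma\mapsto v^{-Q(\gamma,\gamma)}x^\gamma$ is an isomorphism from the algebra of $\cZ$ to that of $\cC$. By the first, it takes $[\cT_N]$ to $[\cT_N]$. At $\alpha=0$ both categories have the same slope function.
\end{proof}

\begin{proposition}\label{prop:large}
Fix $\gamma$ and let $\alpha$ be sufficiently large. Then $\Omega_\alpha(\gamma)=0$ unless there is a balanced object of class $\gamma$. If $\gamma$ is not special, then $\Omega_\alpha(\gamma)=\Omega_\infty(\gamma)$.
\end{proposition}

\begin{proof}
Put $\nu=\mu_\alpha(\gamma)-R-1$, and let $T$ have class $\gamma$ and $\nu_-(T)>\nu$. Then $\nu_+(T)<\mu_\alpha(\gamma)+n(R+1)$. Suppose that $T$ is not balanced. Let $T_1\subset\dots\subset T_u=T$ be its filtration with balanced quotients, of slopes $\sigma_1>\dots>\sigma_u$. There are finitely many rank vectors, so for $i<u$ both $\sigma_i-\sigma_{i+1}$ and $\sigma(T_i)-\sigma(\gamma)$ exceed a fixed $\epsilon>0$. Hence
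$$
\mu(T_i)-\mu(\gamma)<n(R+1)-\alpha\epsilon .
$$
Summation by parts turns the last term of \eqref{eq:add} into
$$
\sum_{i<u}(\sigma_i-\sigma_{i+1})\,|T_i|\,\big(\mu(T_i)-\mu(\gamma)\big),
$$
which tends uniformly to $-\infty$ as $\alpha\to\infty$. Since $\tau_c(\gamma)$ is fixed, this contradicts Lemma~\ref{lem:bal}(ii). So $T$ is balanced.

By \eqref{eq:fact}, $\Omega_\alpha(\gamma)x^\gamma$ is a linear combination of products $[T^1]\cdots[T^u]$, where $\bigoplus T^i$ has class $\gamma$ and satisfies $\nu_->\nu$. For given $\alpha$, the coefficients depend only on the classes of the $T^i$. The first statement follows.

Now let $\gamma$ be non-special. Let $\mathcal S$ be the family of balanced objects of slope $\sigma(\gamma)$ all of whose nonzero quotients with this $\sigma$ have $\mu>\mu(\gamma)-R-1$. It has finitely many members of class $\gamma$. Indeed, their blocks lie in finitely many classes. A subbundle of one bundle of a block spans a sub-block, whose slope $\mu$ is at least that of the subbundle minus a constant. The preimage of this sub-block in $T$ has degree bounded above, because $T\in\mathcal S$. So the bundles of the blocks form a bounded family.

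On the quotients of these finitely many objects, $\mu$ is bounded below and $\sigma\geq\sigma(\gamma)$. Hence, for large $\alpha$, an object of class $\gamma$ satisfies $\nu_->\nu$ if and only if it lies in $\mathcal S$. Each condition holds for a direct sum exactly when it holds for the summands. We may therefore compute $\Omega_\alpha(\gamma)$ from \eqref{eq:fact} with $\mathcal S$ in place of $\{\nu_->\nu\}$. By Lemma~\ref{lem:bal}(i), Harder--Narasimhan filtrations among balanced objects show that the result is $\Omega_\infty(\gamma)$.
\end{proof}

\section{A vanishing theorem}\label{sec:van}

For even $r$, call a class $\gamma$ \emph{admissible} if $s(\gamma)=0$. For odd $r$, call it admissible if
\begin{equation}\label{eq:adm}
r\,|s(\gamma)|\leq|\gamma|,\qquad \tau(\gamma)\leq\ell\Big(\frac{|\gamma|}2-\frac{r^2+1}{4r}\,|s(\gamma)|\Big).
\end{equation}

\begin{theorem}\label{thm:van}
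If $\gamma$ is not admissible, then $\Omega_\alpha^{\cZ}(\gamma)=0$ for all $\alpha\geq0$.
\end{theorem}

\begin{proof}
First let $\alpha$ be large, and suppose that $\Omega_\alpha^{\cZ}(\gamma)\neq0$. By Proposition~\ref{prop:large} there is a balanced zigzag of class $\gamma$. If $s=0$, then $\gamma$ is admissible by Lemma~\ref{lem:bal}(ii).

Suppose that $s\neq0$, and put $h=|\gamma|/|s|$. If $r\nmid h$, then $B$ vanishes on all classes of slope $\sigma(\gamma)$. By \eqref{eq:inf} so does $\Omega_\infty$, which contradicts Proposition~\ref{prop:large}. Hence $r\mid h$. Then $r$ is odd, $r|s|\leq|\gamma|$, and
$$
\tau(\gamma)\leq\ell\,|s|\,\frac{h^2-1}{4h}=\ell\Big(\frac{|\gamma|}2-\frac{h^2+1}{4h}\,|s|\Big).
$$
As $h\geq r$, the class $\gamma$ is again admissible. This proves the theorem for large $\alpha$.

We now use induction on $|\gamma|$. Suppose that \eqref{eq:wall} has a nonzero term with $u\geq2$. Then each $\gamma_i$ is admissible. Moreover, $\mu(\gamma_i)-\mu(\gamma)=-\alpha_0(\sigma(\gamma_i)-\sigma(\gamma))$, so \eqref{eq:add} reads
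$$
\tau(\gamma)=\sum\tau(\gamma_i)-\alpha_0\sum|\gamma_i|\big(\sigma(\gamma_i)-\sigma(\gamma)\big)^2\leq\sum\tau(\gamma_i).
$$
Since $|s(\gamma)|\leq\sum|s(\gamma_i)|$, the class $\gamma$ is admissible, contrary to the hypothesis. So there is no such term, and $\Omega^{\cZ}_\alpha(\gamma)$ is a locally constant function of $\alpha\in[0,\infty)$. It therefore vanishes identically.
\end{proof}

Suppose that a character of order $r$ occurs in $H^*(\check M,\C)$. By Propositions~\ref{prop:crit} and~\ref{prop:dual} and Theorem~\ref{thm:van}, some class of type $(p,q,a,b)$ is admissible. Dualizing the Higgs bundles changes the sign of $\tau$ and inverts the action of $\Gamma$. So, for odd $r$, the bound in \eqref{eq:adm} also holds for $-\tau$. This proves that the conditions in Theorem~\ref{thm:main} are necessary.

\section{Back to chains}\label{sec:back}

It remains to construct classes with $\Omega_0^{\cC}(\gamma)\neq0$. For $0<j<r$, the character $\xi^{-j}$ is nontrivial on $\Pic^0$. By Weil's theorem,
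$$
L(\xi^{-j},z)=\prod_{e=1}^{\ell}(1-\lambda_{j,e}z),\qquad|\lambda_{j,e}|=v^{1/2}.
$$
For a class $\delta$ of parabolic triples, put
$$
w(\delta)=\prod_{j,e}(-\lambda_{j,e})^{k_{j,e}}\,v^{k_{j,e}(k_{j,e}-1)/2}.
$$
Let $\Lambda$ be the set of chain classes which have a rank vector as in \eqref{eq:bar} and satisfy $l_j=0$ for $r<j<2r$.

\begin{proposition}\label{prop:sum}
For $\gamma\in\Lambda$ and $\alpha\geq0$,
\begin{equation}\label{eq:sum}
\Omega_\alpha^{\cC}(\gamma)=\sum_{\bar\delta=\gamma}w(\delta)\,\Omega^{\cP}_\alpha(\delta).
\end{equation}
\end{proposition}

\begin{proof}
Put $\chi_0=\chi(F_0'',F_0')+\chi(F_1'',F_1')-\chi(F_0'',F_1'\otimes K)$. By Riemann--Roch,
$$
\chi^{\cC}(\bar\delta'',\bar\delta')=\chi_0-\sum m_0''k'_{j,e},\qquad
\chi^{\cP}(\delta'',\delta')=\chi_0-\sum(m_0''-k''_{j,e})k'_{j,e}.
$$
Since $w(\delta'+\delta'')=w(\delta')w(\delta'')v^{\sum k'_{j,e}k''_{j,e}}$, the map $x^\delta\mapsto w(\delta)x^{\bar\delta}$ is an algebra homomorphism. It preserves all slopes.

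We first prove \eqref{eq:sum} with $B$ in place of $\Omega_\alpha$. A block with class in $\Lambda$ lies on one of the intervals \eqref{eq:three}. It consists of a map $F_0\to F_1\otimes K$, where $F_0=E_{r-1}$ and $F_1=E_r$, and of subsheaves $E_{j-1}\subset E_j\otimes K$ for $0<j<r$. Let $D_j$ be the divisor of the $j$-th inclusion. Since $\xi^r=1$ and $\xi(K)=1$, the weight of the block is $\prod\xi(D_j)^{-j}$. Now use \eqref{eq:hecke} and the Gaussian binomial theorem
$$
\prod_{i=0}^{m-1}(1-\lambda v^iz)=\sum_k(-\lambda)^kv^{k(k-1)/2}\,|{\rm Gr}(k,m)(\F_v)|\,z^k .
$$
They give $B^{\cC}(\gamma)=\sum_{\bar\delta=\gamma}w(\delta)B^{\cP}(\delta)$. Colengths are nonnegative and additive, so the classes occurring in \eqref{eq:inf} remain in $\Lambda$. The same identity therefore holds for $\Omega_\infty$. By Proposition~\ref{prop:large}, this proves \eqref{eq:sum} for large $\alpha$.

Next, any class with $\Omega^{\cC}_\alpha\neq0$ is a sum of classes of blocks whose lengths are divisible by $r$. For large $\alpha$ this follows from Proposition~\ref{prop:large}, Lemma~\ref{lem:bal}(iii) and \eqref{eq:inf}. It extends to all $\alpha$ by the induction used for Theorem~\ref{thm:van}.

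For such a block, the polynomial $\sum n_iz^i$ is $1+z+\dots+z^{r-1}$ times a polynomial with nonnegative coefficients. For $\gamma\in\Lambda$, this second factor is $m_0+m_1z^r$. So if such blocks add up to $\gamma$, they lie on the intervals \eqref{eq:three}, and their classes belong to $\Lambda$. Thus the nonzero terms of \eqref{eq:wall} for $\gamma$ involve only classes in $\Lambda$. Compare \eqref{eq:wall} in $\cC$ and in $\cP$, and use induction on the rank. The difference of the two sides of \eqref{eq:sum} is then locally constant in $\alpha$, so it is zero.
\end{proof}

For $r$ odd and $m_0\geq m_1>0$, put $s=m_0-m_1$ and
\begin{align*}
\tau_-(\delta)&=\frac1r\sum_{j,e}j\,k_{j,e}-\sum_{j\text{ odd}}l_j,\\
\tau_+(\delta)&=rm_1\ell+\frac1r\sum_{j,e}j\min(k_{j,e},s)-\sum_{j\text{ odd}}l_j .
\end{align*}
Here and below, sums over $j$ are restricted to $0<j<r$. The next proof is a dimension count of the kind used for chains in \cite{BGGH}.

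\begin{lemma}\label{lem:exist}
Suppose that $m_0>m_1=0$, or that $r$ is odd, $m_0\geq m_1>0$ and $\tau_-(\delta)<\tau(\delta)<\tau_+(\delta)$. Then, for small $\alpha>0$, there is a $\mu_\alpha$-semistable parabolic triple of class $\delta$ over $\overline{\F}$.
\end{lemma}

\begin{proof}
We define an open substack $U$ of the stack of triples of class $\delta$.
\begin{itemize}
\item If $m_1=0$, we impose no condition.
\item If $m_0=m_1$, we require $\psi$ to be injective. This is possible because $l_r=\tau_+-\tau>0$.
\item If $m_0>m_1>0$, we require $\psi$ to be surjective and its kernel to be in general position with respect to the given subspaces.
\end{itemize}
Then $U$ is nonempty, and $\psi$ is generically surjective on it.

Suppose that $m_1>0$ and $T\in U$. The subobject $(0,F_1)$ has $\tau=0$, and its quotient has $\tau=\tau_-$. If $s>0$, the subobject $(\ker\psi,0)$ has colengths $l'_j=\sum_e\min(k_{j,e},s)$. Its invariant $\tau$ and that of its quotient are
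$$
\frac1r\sum_j jl_j'-\sum_{j\text{ odd}}l_j'\qquad\text{and}\qquad rm_1\ell-\sum_{j\text{ odd}}(l_j-l_j'),
$$
and they add up to $\tau_+$. By \eqref{eq:add} for the alternating weights, the hypothesis says that both subobjects have smaller $\mu$ than $T$. For small $\alpha>0$ they also have smaller $\mu_\alpha$.

If the second argument of $\Ext^*$ has generically surjective $\psi$, the complex computing it has torsion cokernel. Hence $U$ is smooth of dimension $-\chi(\delta,\delta)$. Suppose that it has no semistable point. Then some Harder--Narasimhan stratum, of type $(\delta_1,\dots,\delta_u)$ with $u\geq2$, contains a nonempty open part of $U$. By Lemma~\ref{lem:gap}, this stratum has dimension $-\sum_{i\leq j}\chi(\delta_j,\delta_i)$. So for $T$ in that open part, with Harder--Narasimhan filtration $T_i$,
\begin{equation}\label{eq:open}
\sum_{i<u}\chi(T_i/T_{i-1},T/T_i)=\sum_{i<j}\chi(\delta_i,\delta_j)\geq0 .
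\end{equation}

Let $\mathcal N_i$ be the kernel of the complex computing $\Ext^*(T_i/T_{i-1},T/T_i)$. The cokernel is torsion, so the $i$-th term on the left of \eqref{eq:open} is at most $\chi(\mathcal N_i)$. For every line bundle $P$ of degree zero,
$$
H^0(\mathcal N_i\otimes P)=\Hom\big(T_i/T_{i-1},(T/T_i)\otimes P\big)=0 .
$$
Hence $\chi(\mathcal N_i)\leq0$. If equality holds, all cohomology of $\mathcal N_i\otimes P$ vanishes, and its determinant is a trivial line bundle on $\Pic^0$. The class of that line bundle is $-{\rm rank}(\mathcal N_i)$ times the theta class, so $\mathcal N_i=0$. Thus \eqref{eq:open} forces $\mathcal N_1=0$.

Let $(a_0,a_1)$ and $(b_0,b_1)$ be the ranks of the bundles of $T_1$ and $T/T_1$. Then $b_0\geq b_1$ and $b_0>0$, and
$$
0={\rm rank}\,\mathcal N_1=a_0(b_0-b_1)+a_1b_1 .
$$
Either $a_0=b_1=0$, or $a_1=0$ and $b_0=b_1$. In both cases $m_1>0$, and $T_1$ is $(0,F_1)$ or $(\ker\psi,0)$. Neither of these destabilizes $T$, which is a contradiction.
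\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Suppose that $\delta$ satisfies the hypotheses of Lemma~\ref{lem:exist} and that $\gamma=\bar\delta$ has type $(p,q,a,b)$. As $n$ and $d$ are coprime, for small $\alpha>0$ the $\mu_\alpha$-semistable chains of class $\gamma$ are the stable ones. Fix such an $\alpha$, small enough for the lemma.

Over the extension of $\F$ of degree $t$, the numbers $\lambda_{j,e}$ are replaced by their $t$-th powers. By simultaneous approximation, we can choose $t$ so that the triple given by the lemma is rational and all these powers have arguments as close to $0$ as we wish. The masses $\Omega_\alpha^{\cP}$ are nonnegative, and $\sum k_{j,e}=\sum l_j$ is the same for all terms of \eqref{eq:sum}. So, after removing the common sign $(-1)^{\sum l_j}$, every nonzero term has positive real part, and at least one term is nonzero. By Proposition~\ref{prop:crit}, the character $\kappa$ occurs.

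It remains to find $\delta$ under the conditions of the theorem. Interchanging $V$ and $W$ and dualizing, we may assume that $s=p-q\geq0$ and $\tau\geq0$. In fact $\tau>0$, since $\tau=0$ would give $a/p=d/n$. Put $m=n/r$.

Given $m_0$, $m_1$ and the $k_{j,e}$, the degrees of $F_0$ and $F_1$ can be chosen to give total degree $d$ exactly when
\begin{equation}\label{eq:cong}
d+\sum_j jl_j\equiv0\pmod r .
\end{equation}
If $r$ is odd and $m_0,m_1>0$, this condition also allows us to obtain the pair $(a,b)$. Indeed, $(a,b)$ is an affine function of the two degrees. Its matrix has diagonal entries $(r+1)/2$ and off-diagonal entries $(r-1)/2$, so its determinant is $r$. For odd $r$ we will also use the following fact: every even integer from $0$ to $k\ell(r^2-1)/4$ can be written as $\sum_{j\text{ even}}\sum_e jk_{j,e}$ with $0\leq k_{j,e}\leq k$.

\emph{Case 1: $r$ is even and $s=0$.} Take $m_0=m$ and $m_1=0$. Then $\tau(\delta)=p\ell-\sum_{j\text{ odd}}l_j$. By \eqref{eq:MW}, we can choose $l_j\in[0,m\ell]$ for odd $j$ so that this equals $\tau=a-b$. Then $d+\sum_{j\text{ odd}}jl_j$ is even. We obtain \eqref{eq:cong} by taking $l_j=1$ for at most one even $j$, and $l_j=0$ for the other even $j$. Since $d$ and $\tau$ determine $(a,b)$, the class has the required type.

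\emph{Case 2: $r$ is odd and $s=m$.} Take $m_0=m$ and $m_1=0$. The integer $r\tau=r(a-b)-d$ is even, and by \eqref{eq:main} it is at most $m\ell(r^2-1)/4$. Choose the $k_{j,e}$, zero for odd $j$, so that $\sum jl_j=r\tau$. Then \eqref{eq:cong} holds and $\tau(\delta)=\tau$.

\emph{Case 3: $r$ is odd and $s<m$.} Take $m_0=(m+s)/2$ and $m_1=(m-s)/2$, and put $N_0=s\ell(r^2-1)/4$. The bound in \eqref{eq:main} reads $\tau\leq rm_1\ell+N_0/r$. If equality held, then $r\tau=r(a-b)-sd/m$ would be an even integer. Coprimality would give $m\mid s$, hence $s=0$. But then $n$ is even and $r(a-b)$ is odd. So
\begin{equation}\label{eq:strict}
\tau<rm_1\ell+N_0/r .
\end{equation}
Note that $rm_1\ell\geq6$.

Suppose first that $\tau<2$. Every residue modulo $r$ is a sum of at most two odd numbers in $[1,r-2]$. So \eqref{eq:cong} has a solution supported on odd $j$ with $\sum l_j\leq2$. For it, $\tau_-\leq0$ and $\tau_+\geq4$, as required.

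Suppose now that $\tau\geq2$. Let $N'$ be the largest even integer not exceeding $\min(N_0,r(\tau-2))$. Choose an even $N''\in[0,2r-2]$ with $d+N'+N''\equiv0\pmod r$. As $2r-2\leq m_1\ell(r^2-1)/4$, we can write
$$
N'=\sum jk'_{j,e},\qquad N''=\sum jk''_{j,e},
$$
using only even $j$, with $0\leq k'_{j,e}\leq s$ and $0\leq k''_{j,e}\leq m_1$. Put $k_{j,e}=k'_{j,e}+k''_{j,e}$. Then \eqref{eq:cong} holds, and
$$
\tau_-=\frac{N'+N''}r<\frac{N'}r+2\leq\tau,\qquad \tau_+\geq rm_1\ell+\frac{N'}r .
$$
If $N'=N_0$, then $\tau<\tau_+$ by \eqref{eq:strict}. Otherwise $\tau<N'/r+3<\tau_+$. This completes the proof.
\end{proof}

\section{Some examples}\label{sec:ex}

For ${\rm SU}(2,1)$ the bound can be seen directly. A fixed component made of chains of three line bundles is the product of a Jacobian and ${\rm Sym}^{l_1}C\times{\rm Sym}^{l_2}C$, and it has $\tau=\frac23(l_2-l_1)$. For a nontrivial rank one local system $\eta$ on $C$, the corresponding twisted cohomology of ${\rm Sym}^lC$ is $\bigwedge^lH^1(C,\eta)$. This is nonzero exactly when $l\leq2g-2$. So these components contribute only for $|\tau|\leq\frac43(g-1)$, in agreement with \cite{Go,WW}.

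Now let $n=9$, so that the nontrivial characters have order $3$ or $9$. The table gives the upper bounds on $|\tau|/(g-1)$. A dash means that no character of that order occurs.
$$
\begin{array}{c|c|c|c}
\text{group}&\text{Milnor--Wood}&\text{order }3&\text{order }9\\ \hline
{\rm SU}(5,4)&8&22/3&40/9\\
{\rm SU}(6,3)&6&4&-\\
{\rm SU}(7,2)&4&-&-\\
{\rm SU}(8,1)&2&-&-
\end{array}
$$
Thus Kirwan surjectivity always holds for ${\rm SU}(7,2)$ and ${\rm SU}(8,1)$. It holds for ${\rm SU}(6,3)$ exactly when $|\tau|>4(g-1)$, and for ${\rm SU}(5,4)$ exactly when $|\tau|>\frac{22}3(g-1)$.

For $n=8$ the Toledo invariant plays no role. Kirwan surjectivity holds for ${\rm SU}(7,1)$, ${\rm SU}(6,2)$ and ${\rm SU}(5,3)$, while for ${\rm SU}(4,4)$ every character of $\Gamma$ occurs in the cohomology of each space $\check M$.

\end{document}
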